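\documentclass[aps,pra,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{Secret distribution of arbitrary graph states at constant noise and constant yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a center without quantum memory that is to supply $N$ distant parties with a graph state which they must not be able to identify. Blind entanglement purification is known to achieve this for two-colorable graphs, with a low yield and a noise threshold that depends on the graph. We show that, for large $N$, every graph state can be distributed through depolarizing channels of error probability $p$ with yield $1-2\sqrt{h_2(2p/3)}$, where $h_2$ is the binary entropy. This yield is independent of the graph, is positive up to $p=6.2\%$, and tends to one at low noise. Secrecy is perfect even though success or failure is made public. For almost all graphs we show that noisy copies of the target itself can be purified blindly up to $p=7.4\%$, with a loss at most twice that of the best protocol based on local operations and classical communication.
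\end{abstract}

\maketitle

\section{Introduction}

The entangled state that a group of parties share determines what they can do together, so its identity may be worth hiding. With perfect channels this is easy, since one copy of a state drawn at random from a basis says nothing about the basis. Noise brings two demands into conflict. Purification consumes many copies and is normally tailored to the target, whereas secrecy requires that those who carry it out learn nothing about that target.

D\"ur, Calsamiglia and Briegel \cite{DCB} formulated this problem. Teleportation over purified channels solves it if the sender can store quantum information. For a sender who only prepares and emits states, they introduced blind multipartite purification, in which every copy carries a secret random basis index. Their protocol has four limitations. It needs a two-colorable graph. It extracts one copy from a large ensemble, because failed branches cannot be discarded openly. Its noise threshold depends on the graph. As a consequence, announcing whether it succeeded can betray the graph, an attack against which Ref.~\cite{DCB} sketches a defense by probe states.

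Purification without secrecy has since been extended to all graph states \cite{KMBD,GKV,HDM}, and finite circuits have recently been optimized for individual graphs \cite{Wang}. Thresholds that do not decay with $N$ are known for graphs of bounded degree, and they deteriorate as the degree grows \cite{ADB,GMR}. As we show below, the asymptotic yields of Refs.~\cite{KMBD,HDM} vanish for almost all large graphs at any fixed noise level. A center that encodes many copies jointly avoids the problem \cite{Mahaffey}, but the number of qubits it must hold for each party then grows with $N$.

In this paper we remove all four limitations for a center that emits at most two qubits per party at a time and keeps none. To our knowledge, a yield that tends to one at low noise, uniformly in the graph and in $N$, is new for such a center even if secrecy is not required. So is the distillability of almost all graph states at constant local noise. Section~\ref{sec:def} sets up the problem. Section~\ref{sec:main} states the results, develops a blind hashing procedure, and applies it first to the target state and then to an enlarged state. Section~\ref{sec:sum} concludes.

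\section{Definitions and setting}\label{sec:def}

\subsection{Graph states and Pauli noise}

Binary vectors are rows, arithmetic on them is modulo two, and logarithms are to base two. We identify a graph with its adjacency matrix $\Gamma$. Its graph-state basis is
\begin{equation}
|\mu\rangle_\Gamma=2^{-N/2}\sum_{y\in\F^N}(-1)^{Q_\Gamma(y)+\mu\cdot y}|y\rangle,
\qquad Q_\Gamma(y)=\sum_{j<k}\Gamma_{jk}y_jy_k ,
\end{equation}
where $\mu\in\F^N$ is the \emph{index}. Every stabilizer state has this form up to single-qubit Clifford operations \cite{VDD}. A Pauli error $X^xZ^z$, written $e=(x,z)$, adds to the index the \emph{syndrome}
\begin{equation}\label{eq:syn}
s=z+x\Gamma .
\end{equation}

The depolarizing channel applies each of $X,Y,Z$ with probability $p/3$. The entropy of its error, and the entropy of the $X$ part or $Z$ part alone, are
\begin{equation}
h=h_2(p)+p\log3,\qquad g=h_2(2p/3).
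\end{equation}
We use the standard twirl: the sender applies an independent random Clifford operation to each qubit and discloses it after all qubits have arrived, whereupon the receiver undoes it. This makes any memoryless qubit channel depolarizing. It turns an arbitrary joint attack into a mixture of Pauli errors whose weights do not depend on the states sent.

\subsection{The scenario}

As in Ref.~\cite{DCB}, a center $C$ has noisy quantum channels to $N$ agents, who pass the final qubits on to the end users. Classical communication is public and authenticated. The customer privately gives $C$ a graph $\Gamma$ and an independent, uniformly random index $\mu$ for each copy ordered. In each \emph{round}, $C$ prepares a state and sends all of it away. The agents may store qubits and act on them locally. The \emph{yield} is the number of copies delivered per $N$ qubits transmitted. A protocol may end with a public decision to accept or abort. We call it
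\begin{itemize}
\item \emph{perfectly secret} if the joint state of all agents and an eavesdropper, including the public record, is independent of $\Gamma$ whatever they do;
\item \emph{$\epsilon$-reliable} if, with honest agents and any attack on the quantum channels, the probability that it accepts and the output fails a projection onto the ordered states is at most $\epsilon$;
\item \emph{$\epsilon$-robust} if, with honest agents and depolarizing channels, it aborts with probability at most $\epsilon$.
\end{itemize}
Reliability must assume that the last holders of the qubits are honest. End users who distrust the agents in this respect can run the protocol themselves and count the agents as part of the channel. Local operations are perfect until Sec.~\ref{sec:noisy}.

\section{Secret distribution by hashing: two schemes}\label{sec:main}

We study two schemes, which differ in what $C$ sends.
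\begin{itemize}
\item[\bf (i)] Direct hashing (Sec.~\ref{sec:direct}). The center sends the target state with a fresh random index in every round.
\item[\bf (ii)] Hashing of enlarged states (Sec.~\ref{sec:enl}). The center attaches auxiliary vertices to the graph in a fixed, public pattern. Unlike the additional qubits of the enlarged states in Ref.~\cite{DCB}, these are sent to the agents too.
\end{itemize}
Below, ``almost all graphs'' means a fraction of the graphs on $N$ labeled vertices that tends to one as $N\to\infty$. Implied constants depend only on $p$ and $\delta$.

\begin{theorem}\label{th:direct}
Let $0<h<1/2$, which holds for $0<p\le7.4\%$, and let $\delta>0$. Scheme {\bf (i)} is perfectly secret. For almost all graphs it has yield at least $1-2h-\delta$ over depolarizing channels, with failure probability at most $\epsilon$ after $O(N^2+\log(1/\epsilon))$ rounds. For almost all graphs, no protocol acting on the same noisy copies by local operations and classical communication (LOCC) has an asymptotic yield above $1-h+\delta$, even if the graph is public.
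\end{theorem}

The positive statement cannot hold for all graphs, since large GHZ states are not distillable at any fixed $p>0$ \cite{DB}. Scheme {\bf (ii)} overcomes this obstruction and gives our main result.

\begin{theorem}\label{th:main}
Let $0<g<1/4$, which holds for $0<p\le6.2\%$, and let $\delta>0$. For all sufficiently large $N$ and all $\epsilon\in(0,1/2)$ there is a protocol with $O(\log^2N\,\log(1/\epsilon))$ rounds, each of at most two qubits per agent, with the following properties. For every graph on $N$ vertices it is perfectly secret, $\epsilon$-reliable and $\epsilon$-robust, and its yield is at least
\begin{equation}
1-2\sqrt g-\delta .
\end{equation}
\end{theorem}

For example, $1-2\sqrt g$ is about $0.52$ at $p=1\%$ and $0.82$ at $p=0.1\%$. A small graph can be handled by applying the theorem to a disjoint union of copies, for which $C$ needs a register of constant size.

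\subsection{Blind hashing}\label{sec:hash}

\subsubsection{Local operations}

Glancy, Knill and Vasconcelos \cite{GKV} found that Hadamard-invariant CSS codes can purify any stabilizer state. We use their operations in the following form. Let $n$ be odd and $2r<n$. A \emph{hashing basis} of $\F^n$ consists of vectors $a_1,\dots,a_r$, $b_1,\dots,b_r$, $\ell_1,\dots,\ell_{n-2r}$ with $a_i\cdot b_i=\ell_i\cdot\ell_i=1$ and all other scalar products zero, including $a_i\cdot a_i$ and $b_i\cdot b_i$.

Such bases exist. The even-weight vectors form a symplectic space of dimension $n-1$, from which we take the pairs $a_i,b_i$. Their orthogonal complement in $\F^n$ is nondegenerate and contains the all-ones vector $\mathbf 1$, which has odd weight, so it has an orthonormal basis (see the appendix of Ref.~\cite{HDM}). Note that $\sum_i\ell_i=\mathbf 1$. A \emph{random} hashing basis is the image of a fixed one under a uniformly random symplectic map of the even-weight space, extended by fixing $\mathbf 1$.

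Suppose the agents hold $n$ basis states of one graph, whose indices are the rows of an $n\times N$ matrix $m$. The $n$ qubits at vertex $j$ have computational basis labels $y_j\in\F^n$. By a circuit of CNOT gates, their holder passes to the coordinates defined by
\[
y_j=\sum_i(\alpha_{ij}a_i+\beta_{ij}b_i)+\sum_i\gamma_{ij}\ell_i .
\]
The quadratic part of the exponent of $-1$ in the joint state is $\sum_{j<k}\Gamma_{jk}\,y_j\cdot y_k$. In the new coordinates the whole exponent is therefore
\begin{equation}\label{eq:hash}
\sum_{i=1}^r\big[\alpha_i\cdot(\beta_i\Gamma+a_im)+\beta_i\cdot(b_im)\big]
+\sum_{i=1}^{n-2r}\big[Q_\Gamma(\gamma_i)+\gamma_i\cdot(\ell_im)\big],
\end{equation}
with $\alpha_i,\beta_i,\gamma_i\in\F^N$. The agents measure the $\beta$ qubits in the $Z$ basis and the $\alpha$ qubits in the $X$ basis, and announce the results. By Eq.~(\ref{eq:hash}) these are $\beta_i$ and $\beta_i\Gamma+a_im$, so $C$ learns $a_im$ for every $i$. The remaining qubits are in the states $|\ell_im\rangle_\Gamma$. Nothing the agents do depends on $\Gamma$.

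\subsubsection{Number of checks required}

The matrix $m$ is the sum of the indices that $C$ sent and the matrix $S$ of syndromes. Thus $C$ must infer $S$ from the \emph{checks} $a_iS$. For a random vector $s\in\F^N$ define
\begin{equation}
\eta(s)=\max_{V\ne0}\frac{H(s\,|\,s+V)}{\dim V},
\end{equation}
where $V$ runs over subspaces, $s+V$ is the coset of $s$, and $H$ is the Shannon entropy. Conditions on coset entropies already occur in Ref.~\cite{HDM}. The estimate below follows Gallager's method \cite{Gallager}.

\begin{lemma}\label{lem:dec}
Let $S$ have $n$ independent rows distributed as $s\in\F^N$, and let $\delta>0$. Let the rows of $A$ be $\bar r\ge(\eta(s)+\delta)n$ of the vectors $a_i,\ell_i$ of a random hashing basis, not including all the $\ell_i$. Then maximum-likelihood decoding of $S$ from $AS$ fails with probability at most $2^{3N^2}e^{-n\delta^2/34}$.
\end{lemma}

\begin{proof}
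The bound is trivial unless $n\ge2N$. We first claim that $k\le n/2$ independent even-weight vectors have prescribed images under $A$ with probability at most
\begin{equation}\label{eq:coll}
2^{k^2-k\bar r}.
\end{equation}
Keep $A$ fixed and apply the random symplectic map to these vectors instead. By Witt's theorem, the $i$th image is uniform among the vectors that lie outside the span of the earlier images and have the correct scalar products with them. There are at least $2^{n-i}-2^{i-1}\ge2^{n-i-1}$ such vectors. The row space of $A$ does not contain $\mathbf 1$, so $A$ takes each value on exactly $2^{n-1-\bar r}$ even-weight vectors. Multiplying the ratios $2^{i-\bar r}$ gives Eq.~(\ref{eq:coll}).

Decoding fails only if some $S'\ne S$ has $P(S')\ge P(S)$ and $AS'=AS$. Write $S+S'=D+\mathbf 1^Tw$, where $w$ is the sum of the rows of $S+S'$. The columns of $D$ then have even weight. We classify $S'$ by $w$ and by the row space $V$ of $D$, which gives at most $2^{N^2+N}$ classes.

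Consider a class with $k=\dim V\ge1$. Its total probability is $\prod_iP(s_i+w+V)$, so at most $\Lambda_1\Lambda_2$ of its members satisfy $P(S')\ge P(S)$, where
\[
\Lambda_1=\prod_{i=1}^n\frac{P(s_i+w+V)}{P(s_i+V)},\qquad
\Lambda_2=\prod_{i=1}^n\frac{P(s_i+V)}{P(s_i)} .
\]
For each member, $AS'=AS$ prescribes the images of $k$ independent columns of $D$. Let $0<\tau\le1$. By Eq.~(\ref{eq:coll}), the inequality $\min(1,t)\le t^{\tau/2k}$ and Cauchy--Schwarz, the class contributes at most
\[
2^{\tau(k-\bar r)/2}\,\langle\Lambda_1^{\tau/k}\rangle^{1/2}\langle\Lambda_2^{\tau/k}\rangle^{1/2},
\]
where brackets denote averages. Since $\langle\Lambda_1\rangle\le1$, the first average is at most one. For the second put $\xi=k^{-1}\ln[P(s+V)/P(s)]\ge0$. Then $\langle\xi\rangle\le\eta\ln2$, and $\langle e^{k\xi}\rangle\le2^k$ implies $\langle e^\xi\rangle\le2$. From $e^{\tau\xi}\le1+\tau\xi+\tau^2e^\xi$ we get $\langle\Lambda_2^{\tau/k}\rangle\le\exp[n(\tau\eta\ln2+2\tau^2)]$. With $\tau=\delta\ln2/4$ the contribution is at most $2^{N/2}e^{-n\delta^2/34}$.

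A class with $V=0$ contains one matrix and has $w\ne0$. It contributes at most $\big[\sum_s\sqrt{P(s)P(s+w)}\big]^n$. Applying $4t(1-t)\le h_2(t)$ on each coset $\{s,s+w\}$, followed by Jensen's inequality, bounds this by $\eta^{n/2}\le(1-\delta)^{n/2}$. Summing over the classes proves the lemma.
\end{proof}

Hashing therefore purifies any graph state under any Pauli noise that is independent and identical between copies, with asymptotic yield
\begin{equation}\label{eq:yield}
Y=1-2\eta(s),
\end{equation}
provided this is positive.

To evaluate $\eta$ we borrow the uniqueness argument behind the Harder--Narasimhan filtration \cite{HN}. The cosets $s+V$ and $s+V'$ together carry the same information as $s+(V\cap V')$, and each determines $s+(V+V')$. By submodularity of the entropy, $\phi(V)=H(s|s+V)-\lambda\dim V$ obeys
\begin{equation}\label{eq:super}
\phi(V+V')+\phi(V\cap V')\ge\phi(V)+\phi(V')
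\end{equation}
for every real $\lambda$. Hence sums of maximizers of $\phi$ are maximizers. The largest maximizer is unique, so it is invariant under every linear symmetry of the distribution. Taking $\lambda=\eta(s)$ shows that $\eta(s)$ equals the entropy per bit whenever the symmetries leave no proper nonzero subspace invariant.

One example is a depolarizing error $e$ on any number of qubits. Its symmetries include the permutations of the qubits and the cyclic exchange of $X,Y,Z$ on any one qubit. These act irreducibly, so $\eta(e)=h/2$. We also have the general bound
\begin{equation}\label{eq:bits}
\eta(s)\le\max_jH(s_j),
\end{equation}
because an element of a coset of $V$ is fixed by $\dim V$ suitable coordinates.

\subsection{Syndromes of random linear maps}\label{sec:rand}

At high degree every syndrome bit is nearly random, and Eq.~(\ref{eq:bits}) is useless. The next lemma shows that a random linear map spreads the entropy so evenly that only the average entropy per bit matters. There are too many subspaces for a direct union bound, so we treat small and large ones by different methods.

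\begin{lemma}\label{lem:rand}
Let $e$ consist of $J$ independent, identically distributed symbols of entropy $h_0>0$. They are either bits that equal one with probability below $1/2$, in which case $\lambda=h_0$, or depolarizing errors with $p<3/4$, in which case $\lambda=h_0/2$. Let $\sigma$ be a random linear map into $\F^M$ such that any $k$ independent vectors all lie in its kernel with probability at most $2^{-k(M-k)}$. Let $J\to\infty$ with $Jh_0/M\to\rho$, where
\[
h_0\le\rho<1,\qquad \lambda\le\rho(1-\rho).
\]
For each $\delta>0$ there is $c>0$ such that, with probability tending to one over $\sigma$, we have $\eta(\sigma e)\le\rho+\delta$ and $e$ can be inferred from $\sigma e$ with error probability at most $2^{-cJ}$.
\end{lemma}

\begin{proof}
Put $s=\sigma e$. Choose $\rho<\rho_1<\rho_2<1$ with $\lambda/(1-\rho_2)\le\rho+\delta/2$. Let $T$ be the set of errors whose fraction of nonzero symbols exceeds its mean by at most a small constant. We choose the constant so that $|T|\le2^{\rho_1M}$ for large $J$. The probability that $e\notin T$ is exponentially small.

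\emph{Step 1: recovery of $e$.} Averaged over $\sigma$, the probability that another element of $T$ has the same image as $e$ is at most $2^{\rho_1M+1-M}$. Markov's inequality gives the second assertion.

\emph{Step 2: small subspaces.} For $k\ge1$ put $t=\lfloor k/(1-\rho_2)\rfloor+1$, so that $t-k>\rho_2t$. Fix $\kappa>0$ so small that, for large $J$, $k\le\kappa M$ implies $t\le J$ and $4t\le(\rho_2-\rho_1)M$.

Draw $J^3$ independent errors $e_i$. Let $\mathcal B_k$ be the event that $t$ of them have partners $e_i'\in T$ such that the differences $e_i+e_i'$ are linearly independent, while the images of these differences span at most $k$ dimensions. In that case a $(t-k)$-dimensional subspace of the span of the differences lies in $\ker\sigma$. A union bound over the $t$ errors, their partners and this subspace gives
\[
\Pr(\mathcal B_k)\le J^{3t}\,2^{\rho_1Mt}\,2^{t^2}\,2^{-\rho_2Mt+t^2}
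\le\big(J^3\,2^{-(\rho_2-\rho_1)M/2}\big)^t .
\]
The sum over $k\le\kappa M$ tends to zero. So with probability tending to one, $\sigma$ is such that $\Pr(\mathcal B_k|\sigma)<1/2$ for all these $k$. Fix such a $\sigma$ and a subspace $V$ of dimension $k\le\kappa M$.

Given $e$, draw $e'$ afresh from the conditional distribution of the error given $s+V$. Then $e'$ has the same distribution as $e$, and $\sigma(e+e')\in V$. We claim that some subspace $U$ with $\dim U<t$ satisfies $\Pr(e+e'\notin U)\le J^{-3/2}$. If not, take $t$ groups of $J^2$ independent pairs $(e,e')$. Except with probability $e^{-\sqrt J}$, each group supplies a difference outside the span of those chosen from earlier groups. All the $e'$ lie in $T$ with probability tending to one. Thus $\Pr(\mathcal B_k|\sigma)\to1$, uniformly in $V$, which is a contradiction.

Fano's inequality now gives $H(e+U|s+V)\le h_2(J^{-3/2})+2J^{-1/2}$. Moreover $H(e|e+U)\le\lambda\dim U$, because $\eta(e)\le\lambda$ by the end of Sec.~\ref{sec:hash}. For large $J$ we conclude that
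\[
H(s|s+V)\le H(e|s+V)\le\frac{\lambda k}{1-\rho_2}+o(1)\le(\rho+\delta)k .
\]

\emph{Step 3: an auxiliary code.} Fix a small $\omega\in(0,\delta/2]$. Let $A$ be an $r\times n$ generator matrix of a Reed--Muller (RM) code of large length $n=2^\nu$, with $\rho\le r/n\le\rho+\omega$. This is possible because the rates of RM codes become dense in $[0,1]$ as $\nu$ grows. The code serves only in this proof. Let $\bar e$ be a column of $n$ independent symbols. We show that, for every subspace $W\subseteq\F^r$,
\begin{equation}\label{eq:star}
H(\bar e\,|\,A\bar e\bmod W)\le\frac{h_0}{\rho}\dim W+\omega n .
\end{equation}
For Pauli symbols, $A$ and the reduction modulo $W$ act on the $X$ and $Z$ parts separately.

Knowing $A\bar e$ modulo $W$ means knowing the parities of $\bar e$ on a subcode of dimension $r-\dim W$. The left side of Eq.~(\ref{eq:star}) minus $(h_0/\rho)\dim W$ obeys Eq.~(\ref{eq:super}), and it suffices to treat its largest maximizer. The corresponding subcode is invariant under the affine group of $\F^\nu$, which preserves both the RM code and the noise.

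A nonzero affine-invariant code is itself an RM code \cite{Delsarte}; we recall why. View its words as polynomials in $y_1,\dots,y_\nu$, and let $f$ have the maximal degree $d\ge1$. Translations produce derivatives $\partial_if$, one of which has degree $d-1$. By induction the code contains all polynomials of degree below $d$. The substitution $y_i\to y_i+y_j$ produces $y_j\partial_if$. In degree $d$ this retains only the monomials containing $y_i$ but not $y_j$, with $y_i$ replaced by $y_j$. If several such monomials of degree $d$ are present in $f$, we can retain one while deleting another. Repetition isolates a single monomial, and permutations give all the others.

We now use the theorem of Reeves and Pfister \cite{RP}. On a binary memoryless symmetric channel with capacity in $(0,1)$, any sequence of RM codes of increasing length whose rates converge to a value below capacity has vanishing bit-error rate under bitwise maximum-a-posteriori decoding.

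Consider $n$ independent bits with side information and conditional entropy $h_*\in(0,1)$ each. Adding them to the input and revealing the side information defines such a channel, with capacity $1-h_*$. The entropy of the bits given their parities on a code equals that of a random word of the dual code given the channel output. Duals of RM codes are RM codes, so this entropy is $o(n)$ for RM codes whose rates tend to $h_*+\omega/4$. RM codes are nested, and omitting one parity costs at most one bit. For large $n$, every RM code of rate $\rho'$, and also the zero code, therefore leaves an entropy of at most
\[
n\max(h_*-\rho',0)+\omega n/2 .
\]
If $h_*\le\rho$ and $\rho'\le r/n$, then $\max(h_*-\rho',0)\le(h_*/\rho)(r/n-\rho')$. For bits this proves Eq.~(\ref{eq:star}). For Pauli symbols we apply it to the $X$ part, and then to the $Z$ part given the $X$ part. The two values of $h_*$ add up to $h_0$, and Eq.~(\ref{eq:star}) follows again.

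\emph{Step 4: large subspaces.} Keep $A$ fixed as $J\to\infty$. Let $E$ be an array with $n$ independent rows distributed as $e$, and with columns $\bar e_1,\dots,\bar e_J$. Let $S$ be obtained by applying $\sigma$ to each row. Then $H(E|AS)$ is the average of $\log\sum_{E'}P(E')/P(E)$, where $E'$ runs over the arrays with the same value of $AS$ as $E$.

Suppose the binary matrix $A(E+E')$ has column space $W$. Then $E'$ enters the sum only if $\dim W$ independent rows of this matrix lie in $\ker\sigma$, which has probability at most $2^{r^2-M\dim W}$. Write $[\bar e]_W$ for the set of columns with the same value of $A\bar e\bmod W$. The arrays $E'$ belonging to $W$ have total probability at most $\prod_jP([\bar e_j]_W)$. There are at most $2^{r^2}$ subspaces $W$, so Jensen's inequality gives
\[
\langle H(E|AS)\rangle_\sigma\le2r^2+\Big\langle\max_W\Big[\sum_{j=1}^J\log\frac{P([\bar e_j]_W)}{P(\bar e_j)}-M\dim W\Big]\Big\rangle
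\le\omega nJ+o(J).
\]
The last inequality uses Eq.~(\ref{eq:star}), the limit $Jh_0/\rho M\to1$, and the fact that each of the finitely many sums fluctuates by $O(\sqrt J)$.

If the rows of $S$ are known modulo $V$, so are the $r$ rows of $AS$. Hence, for all $V$ at once,
\[
nH(s|s+V)\le r\dim V+H(E|AS).
\]
By Markov's inequality, $H(s|s+V)\le(\rho+\delta)\dim V$ holds for all $V$ with $\dim V>\kappa M$, except with probability $2\omega J/(\delta\kappa M)+o(1)$. Since $\kappa$ does not depend on $\omega$, and $\omega$ is arbitrarily small, the exceptional probability tends to zero.
\end{proof}

\subsection{Direct hashing of the target state}\label{sec:direct}

\subsubsection{Protocol and security}

The center sends $n$ states with independent, uniformly random indices and publishes a random hashing basis. The agents hash, and $C$ decodes $S$. For each remaining copy, $C$ announces the sum of its computed index and the ordered index $\mu$. The end users apply the corresponding $Z$ operators.

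Secrecy follows from the random indices, as in Ref.~\cite{DCB}. The final announcement is encrypted by $\mu$, so to an adversary it is an independent random string. The initial indices then enter the adversary's view only through the transmitted qubits, which are maximally mixed for every $\Gamma$.

For the yield, take $\Gamma$ uniformly random. Independent errors $(x_i,z_i)$, $i=1,\dots,k$, all have zero syndrome only if the $x_i$ are independent and $x_i\Gamma=z_i$. A uniformly random alternating form remains so in a basis extending the $x_i$. This event therefore has probability at most
\begin{equation}\label{eq:graph}
2^{-k(N-k)-k(k-1)/2}.
\end{equation}
Lemma~\ref{lem:rand} applies with $J=M=N$ and $\rho=h$, because $h/2\le h(1-h)$. For almost all graphs it gives $\eta(s)\le h+o(1)$ and, by Fano's inequality, $H(s)=hN-o(N)$. Lemma~\ref{lem:dec} then gives the yield and the number of rounds in Theorem~\ref{th:direct}.

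\subsubsection{Upper bound and comparison}

Divide the agents into two halves. The noisy state has entropy $H(s)$, so the mutual information between the halves is at most $N-H(s)$. The distillable entanglement is at most half the mutual information \cite{CW}. The number of ebits in one pure copy is the rank of the block of $\Gamma$ joining the halves \cite{HEB}. This rank is $N/2-o(N)$ for almost all graphs, since the kernel of a random, nearly square binary matrix has bounded expected size. Every LOCC protocol thus has yield at most $1-h+o(1)$, which completes the proof of Theorem~\ref{th:direct}.

Our yield $1-2h$ equals, up to $o(1)$, the bipartite hashing rate \cite{BDSW} across this cut divided by the entanglement of one copy. In this sense, $N$ separated agents who do not know the graph match two laboratories that do.

The breeding protocol of Ref.~\cite{KMBD} has yield $1-2\sum\max_jH(s_j)$, with one term for each color of the graph. By Eq.~(\ref{eq:bits}), Eq.~(\ref{eq:yield}) is never smaller. For almost all graphs $H(s_j)\to1$, so the breeding yield vanishes.

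The protocol of Ref.~\cite{HDM} decodes all syndrome bits jointly, but reads each sacrificed copy by one product of single-qubit Pauli measurements. The stabilizers revealed in this way correspond to the kernel of a principal submatrix of $\Gamma$ with a modified diagonal. If this submatrix has size $d$, it has at most $4\cdot2^{k(d-k)}$ candidate subspaces of dimension $k$. By Eq.~(\ref{eq:graph}), applied with $d$ in place of $N$, its kernel contains one with probability at most $4\cdot2^{-k(k-1)/2}$. There are $3^N$ measurements, so for almost all graphs none reveals $2\sqrt N$ bits. About $hN$ bits per copy are needed, and this yield vanishes too.

There is a gain for small graphs as well. Global white noise is invariant under all invertible linear maps of the index, so $\eta=H(s)/N$. For the five-qubit ring, the example treated in Ref.~\cite{HDM}, we obtain $1-2H(s)/5$ in place of $1-H(s)/2$.

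\subsection{Hashing of enlarged states}\label{sec:enl}

The graph enters Eq.~(\ref{eq:syn}) only through the term $x\Gamma$. We attach auxiliary vertices whose syndrome reveals $x$. The center can then subtract this term, and the remaining decoding problem does not involve $\Gamma$. This makes the threshold independent of the graph. It also allows $C$ to certify success by tests that are independent of the graph.

\subsubsection{The enlarged graph}

Put $f=\sqrt g<1/2$ and fix a small $\theta>0$. Divide the vertices into groups of size $N_1=\lceil c_1\log N\rceil$, filling the last group with isolated vertices. Join each group to its own set of $M_1=\lceil fN_1/(1-f)\rceil$ auxiliary vertices according to an $N_1\times M_1$ matrix $R_1$. If $R$ denotes the direct sum of these matrices, the enlarged graph is
\begin{equation}
\tilde\Gamma=\begin{pmatrix}\Gamma&R\\R^T&0\end{pmatrix}.
\end{equation}
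It has $(1+o(1))N/(1-f)$ vertices. For large $N$ this is less than $2N$, so each agent can be assigned at most two.

Denote the errors by $(x,z)$ on the original vertices and by $(x',z')$ on the auxiliary ones. The syndrome is $v+x\Gamma$ on the former and $u$ on the latter, where
\begin{equation}\label{eq:uv}
u=z'+xR,\qquad v=z+x'R^T .
\end{equation}
Within one group, each of $u,v$ is a linear image of $N_1+M_1$ independent bits of entropy $g$. For uniformly random $R_1$, any $k$ independent vectors lie in the kernels of these two maps with probabilities at most $2^{-kM_1}$ and $2^{-kN_1}$. The corresponding values of $\rho$ are
\[
\rho_u=g/f=f,\qquad \rho_v=g/(1-f)\le f .
\]
Both satisfy $g\le\rho(1-\rho)$. By Lemma~\ref{lem:rand}, for large $N$ we can fix one $R_1$ such that in each group $\eta(u)\le\rho_u+\theta$ and $\eta(v)\le\rho_v+\theta$, and $x$ can be inferred from $u$ with error probability at most $2^{-cN_1}$.

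\subsubsection{Purification of one block}

A \emph{block} consists of $n$ rounds, where $n$ is the least odd integer above $c_2N_1^2$. Define $r$ and $r'$ by
\[
r=\lceil(\rho_v+2\theta)n\rceil,\qquad r+r'=\lceil(\rho_u+2\theta)n\rceil .
\]
The agents hash the $n$ enlarged states with a random basis having $r$ pairs. On the first $r'$ output copies they measure the auxiliary qubits in the $X$ basis and the original qubits in the $Z$ basis. No two auxiliary vertices are adjacent, so this reveals the auxiliary part of the index of these copies. On the other $K=n-2r-r'$ copies they measure only the auxiliary qubits, in the $Z$ basis. An outcome $y$ leaves a basis state of $\Gamma$ whose index is shifted by the known vector $yR^T$.

Let $S_u$, $S_v$ and $S_x$ be the matrices whose rows are the values of $u$, $v$ and $x$ in the $n$ rounds. Let $A$ have the rows $a_i$, and let $A'$ have the additional rows $\ell_1,\dots,\ell_{r'}$. From the announced outcomes $C$ obtains $A'S_u$ and $A(S_v+S_x\Gamma)$. It decodes in two stages.
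\begin{enumerate}
\item[(a)] Group by group, it decodes $S_u$ from $A'S_u$ and then infers $S_x$ row by row.
\item[(b)] It subtracts $AS_x\Gamma$ to obtain $AS_v$, and decodes $S_v$ group by group.
\end{enumerate}
If both stages succeed, $C$ knows the indices of all $K$ outputs.

Let $F_a$ be the event that stage (a) returns a wrong $S_x$. Let $F_b$ be the event that decoding the true value of $AS_v$ returns a wrong $S_v$. Call the block \emph{bad} if either occurs. By Eq.~(\ref{eq:uv}), for a given hashing basis $F_a$ depends only on the errors $(x,z')$ in the block, and $F_b$ only on the errors $(z,x')$. Neither depends on $\Gamma$, and a block that is not bad is decoded correctly for every $\Gamma$.

For depolarizing channels, Lemma~\ref{lem:dec} and a union bound over the groups show that a block is bad with probability at most
\begin{equation}\label{eq:bad}
N\big(n\,2^{-cN_1}+2^{3N_1^2+1}e^{-n\theta^2/34}\big).
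\end{equation}
For sufficiently large constants $c_1,c_2$ this tends to zero. We take $N$ so large that it is below $\theta/8$.

\subsubsection{The complete protocol}

We add tests in complementary bases, as in key distribution \cite{SP}. Hiding test rounds among real ones follows the probe states of Ref.~\cite{DCB} and the verification scheme of Ref.~\cite{LMKO}.
\begin{enumerate}
\item The center privately and independently labels each of $B$ blocks as an $a$-test with probability $\theta$, as a $b$-test with probability $\theta$, and as real otherwise. In a real block it sends basis states of $\tilde\Gamma$ with fresh random indices. In an $a$-test it sends random $Z$ eigenstates on the original vertices and random $X$ eigenstates on the auxiliary ones. In a $b$-test the two bases are exchanged.
\item After all qubits have arrived, $C$ discloses the twirl, the labels, and an independent random hashing basis for each block. The agents measure the test qubits in the bases in which they were prepared, process the real blocks as above, and announce all outcomes.
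\item An $a$-test reveals $(x,z')$ in every round, and it is \emph{flagged} if $F_a$ holds. A $b$-test reveals $(z,x')$, and it is flagged if $F_b$ holds. The center publicly aborts if there are more than $4\theta B$ tests or more than $\theta^2B/2$ flags.
\item Let $n_*$ be the largest odd integer not exceeding $(1-4\theta)B$. For each $i\le K$, the agents take the $i$th output of each of the first $n_*$ real blocks and hash these copies once more. They use a fixed basis with $r_*=\lceil Bh_2(2\theta)\rceil+2$ pairs, whose checks detect every nonzero vector of weight at most $2\theta B$. The center corrects each column of its table of indices by the lightest vector consistent with the checks.
\item For each output, $C$ announces the sum of its computed index and the ordered index $\mu$.
\end{enumerate}
The basis in step 4 exists. For small $\theta$ and large $B$, a nonzero vector of weight at most $2\theta B$ differs from $\mathbf 1$. By Eq.~(\ref{eq:coll}), applied to its even-weight component, it escapes the random checks $a_i$ with probability at most $2^{1-r_*}$. There are at most $2^{Bh_2(2\theta)}$ such vectors.

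\subsubsection{Security and yield}

\emph{Secrecy.} The public decision is computed from the labels and the test blocks by a rule that does not involve $\Gamma$. The message in step 5 is encrypted by $\mu$ and can be replaced by an independent random string. After this replacement, $\Gamma$ and the initial indices affect only the qubits of the real blocks. Averaging over the indices makes those qubits maximally mixed. The adversary's entire view can thus be generated exactly without knowledge of $\Gamma$, for every strategy.

\emph{Reliability.} Because of the twirl we may condition on a Pauli error on all transmitted qubits, and also on the hashing bases, without changing the distribution of the labels. This fixes the set of bad blocks. If there are at most $\theta B$ of them, each column of index errors in step 4 has weight at most $\theta B$ and is identified uniquely. All outputs are then correct. Otherwise each bad block is flagged independently with probability at least $\theta$. By the Chernoff bound, $C$ then accepts with probability at most $e^{-\theta^2B/8}$.

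\emph{Robustness.} For depolarizing channels the blocks are independent, and by Eq.~(\ref{eq:bad}) each is flagged with probability at most $\theta^2/4$. The Chernoff bound limits the abort probability to $e^{-\theta^2B/12}+e^{-2\theta B/3}$. So $B=O(\log(1/\epsilon))$ blocks suffice for both properties, and the number of rounds is $nB=O(\log^2N\log(1/\epsilon))$.

\emph{Yield.} The protocol delivers $K(n_*-2r_*)$ copies and transmits $(1+o(1))nBN/(1-f)$ qubits. We take $\theta$ small, and then $N$ and $B$ larger than suitable constants. Since $\rho_u+\rho_v=f/(1-f)$, the yield comes within $\delta$ of
\[
(1-f)(1-\rho_u-\rho_v)=1-2f=1-2\sqrt g .
\]
This proves Theorem~\ref{th:main}.

\subsection{Imperfect local operations}\label{sec:noisy}

Errors accumulate when a hashing circuit is run with noisy gates. Zwerger, Briegel and D\"ur \cite{ZBD} showed how to avoid this with a measurement-based implementation. A Clifford circuit with Pauli measurements is replaced by a resource state with one qubit per input and output, to which the inputs are coupled by Bell measurements. If the imperfections are local depolarizing noise on the qubits involved, the result is the ideal circuit preceded and followed by depolarizing noise.

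This model applies to both schemes, since no operation of an agent depends on a measurement outcome. Step 4 may be performed before the decision is announced, so each agent runs a single such circuit. Suppose that depolarizing noise of strength $q$ acts on every qubit as it leaves $C$, as it enters an agent's apparatus, and as it leaves that apparatus. The achievable yields above then hold with $p$ replaced by $p'$, where
\begin{equation}
1-\tfrac43p'=\big(1-\tfrac43p\big)\big(1-\tfrac43q\big)^2 .
\end{equation}
The delivered state is the target followed by the last layer of noise, which no protocol in this model avoids. Its fidelity is at least $(1-q)^N$, for every graph and every channel noise below threshold. Secrecy stays perfect, because depolarizing noise preserves the maximally mixed state. We do not claim fault tolerance against errors in individual gates, including those used to prepare the states.

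\section{Summary and conclusions}\label{sec:sum}

A center without quantum memory can distribute any graph state in perfect secrecy, with a yield and a noise threshold that depend on neither the graph nor its size. It can also say publicly whether it succeeded. Both properties come from an enlargement that removes the graph from the decoding problem. For almost all graphs no enlargement is needed for purification, so high degree alone does not make graph-state entanglement fragile.

Our statements on thresholds are asymptotic, and we have not estimated how large $N$ must be. Exhaustive decoding takes time $2^{O(\log^3N)}$ per block in scheme {\bf (ii)}, and we have no efficient decoder for scheme {\bf (i)}. We do not know whether the square root in Theorem~\ref{th:main} or the factor of two in Theorem~\ref{th:direct} is necessary. A center with a large quantum memory reaches the higher yield $1-h$ by bipartite hashing and teleportation \cite{BDSW,DCB}, and the exact cost of doing without that memory remains open.

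\end{document}
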